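\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbf{R}}}
\def\C{{\mathbf{C}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\res}{res}

\title{Uniform approximation of $\sgn x$ by polynomials\\ on real compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

In 2006, A. Eremenko and P. Yuditskii \cite{EY} determined how well
$\sgn x$ can be approximated by polynomials on
$X(a)=[-1,-a]\cup[a,1]$, $0<a<1$. If $L_m(a)$ is the least uniform error
attained by polynomials of degree at most $2m+1$, then for fixed $a$
\begin{equation}\label{old}
L_m(a)\sim\frac{1-a}{\sqrt{\pi am}}\left(\frac{1-a}{1+a}\right)^m,
\quad m\to\infty.
\end{equation}
Another proof was given by Nazarov, Peherstorfer, Volberg and Yuditskii
\cite{NPVY}. In \cite{EY2}, Eremenko and Yuditskii found the main term for
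two arbitrary intervals. It contains an oscillating factor which they
expressed by theta functions. These theorems give no estimate of the
remainder. Bounds with explicit dependence on the set can be found in
\cite{MR} and \cite[Appendix B.2]{Low}, but they do not have the order of
magnitude of (\ref{old}).

For more than two intervals, the best result known to us is that of
W.~Fuchs \cite{F1,F2}. He considered piecewise analytic functions on finite
unions of intervals and obtained upper and lower estimates for the error,
in terms of the critical values of the Green function, with unspecified
constants.

In this paper we replace (\ref{old}) by a complete expansion which is uniform
in $a$, extend it to general compact sets on the line, and
obtain an asymptotic formula with a sharp remainder in the problem of Fuchs,
for any number of intervals.

We begin with the symmetric case. Put
$$\ell=\frac{1-a}{\sqrt{\pi a(m+1/2)}}\left(\frac{1-a}{1+a}\right)^m,\qquad
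\rho=\frac{2a}{1+a^2},\qquad\epsilon=\frac{1}{(2m+1)\rho}.$$

\noindent
{\bf Theorem 1} {\em For all $m\geq0$ and all $a\in(0,1)$,
\begin{equation}\label{ineq}
\frac{\ell}{1+4\epsilon/3}<L_m(a)<\ell.
\end{equation}
There are polynomials $P_k$ with rational coefficients,
$P_1=-3/4$, $P_2(x)=(53-28x)/32,\ldots,$ such that for every $N\geq1$
\begin{equation}\label{expansion}
L_m(a)=\ell\left(1+\sum_{k=1}^{N-1}P_k(\rho^2)\epsilon^k+O(\epsilon^N)\right),
\end{equation}
where the implied constant depends only on $N$.}
\vspace{.1in}

In particular, (\ref{old}) holds whenever $ma\to\infty$.

Next, let $X\subset\R$ be any compact set of positive capacity. We denote by
$E_n(f)$ the error of the best uniform approximation of $f$ on $X$ by
polynomials of degree at most $n$, and by $G(z,w)$ the Green function of
$\overline\C\setminus X$. The function $G(z)=G(z,\infty)$ is strictly concave
on each component of $\R\setminus X$. The Widom factors are
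$W_n=\max_X|T_n|/(\capa X)^n$, where $T_n$ is the monic Chebyshev polynomial
of $X$. By the theorem of Fekete and Szeg\H{o}, $0\leq\log W_n=o(n)$.

Suppose that $0\notin X$, and that the component $\Delta$ of $\R\setminus X$
containing $0$ also contains a critical point $c$ of $G$. This is the case
whenever $\Delta$ is bounded and its two endpoints are regular for the
Dirichlet problem. Put $\eta=G(c)$ and $\kappa=-G''(c)$. For $x\in\Delta$, let
$M_n(x)$ be the error $E_n$ for the function $t\mapsto1/(t-x)$.
\vspace{.1in}

\noindent
{\bf Theorem 2} {\em For every such set $X$,
$$E_n(\sgn)\sim\sqrt{\frac{2}{\pi\kappa n}}\;\inf_{x\in\Delta}M_n(x),
\quad n\to\infty.$$
If $\log W_n=o(\sqrt n)$, the infimum may be replaced by $M_n(c)$.}
\vspace{.1in}

{\em Remark.} The sequence $W_n$ is bounded for finite unions of intervals
\cite{W}, and more generally for regular sets satisfying the Parreau--Widom
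condition, that the sum of the critical values of $G$ is finite
\cite[Theorem 1.4]{CSZ}. For uniformly perfect sets, such as the Cantor set,
it grows at most like a power of $n$ \cite{An}.
\vspace{.1in}

Now let $X$ be the union of disjoint non-degenerate closed intervals
$I_0,\ldots,I_g$, listed from left to right. Let $f=f_j$ on $I_j$, where $f_j$
are real entire functions, not all equal. For $1\leq j\leq g$, let $c_j$ be the
critical point of $G$ between $I_{j-1}$ and $I_j$, and put $J_j=f_j-f_{j-1}$.
Define
$$\eta=\min\{G(c_j):J_j\not\equiv0\},\qquad
\A=\{j:J_j\not\equiv0,\ G(c_j)=\eta\}.$$
For $j\in\A$, let $\tau_j$ be the holomorphic coordinate at $c_j$ such that
$G=\eta-\tau_j^2$ on the real line and $\tau_j'(c_j)>0$. Let $q\geq0$ be the
least integer for which some $J_j/\tau_j^{2q+1}$, $j\in\A$, has a pole at $c_j$,
and set
\begin{equation}\label{r}
r=\frac{(-1)^q\,\Gamma(q+1/2)}{2\pi}\sum_{j\in\A}
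\left(\mbox{principal part of }\frac{J_j}{\tau_j^{2q+1}}\mbox{ at }c_j\right).
\end{equation}
This is a real rational function, independent of $n$, with poles of order at
most two. For a locally constant $f$ we always have $q=0$, and
$$r(z)=\sum_{j\in\A}\frac{J_j}{\sqrt{2\pi|G''(c_j)|}}\,\frac{1}{z-c_j}.$$

We call $F$ {\em admissible} for $(n,r)$ if $F-r$ is holomorphic in
$\C\setminus X$ and $F(z)=O(z^n)$ at infinity. Put
$$\|F\|=\limsup_{z\to X}|F(z)|,\qquad
\Lambda_n(r)=\inf\{\|F\|:F\mbox{ is admissible}\}.$$
This is an extremal problem of the kind introduced by Widom \cite{W}.
\vspace{.1in}

\noindent
{\bf Theorem 3} {\em With these notations,
$$E_n(f)=2n^{-q-1/2}\Lambda_n(r)\,(1+O(1/n)).$$
The sequence $e^{n\eta}\Lambda_n(r)$ is almost periodic, and lies between two
positive constants.}
\vspace{.1in}

For $f=\sgn$ the answer can be made explicit. Let $\omega_j(z)$ be the harmonic
measure of $I_j$, and define $\gamma$ by $G(z,c)=-\log|z-c|+\gamma+o(1)$,
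$z\to c$.
\vspace{.1in}

\noindent
{\bf Corollary} {\em Suppose that $0$ lies between two of the intervals
$I_0,\ldots,I_g$. For every $n$ there are points $x_1,\ldots,x_g$, one in the
closure of each component of $(\R\cup\{\infty\})\setminus X$ other than
$\Delta$, such that
\begin{equation}\label{abel}
\sum_{l=1}^g\omega_j(x_l)\equiv n\omega_j(\infty)+\omega_j(c)\pmod 1,
\quad 0\leq j\leq g.
\end{equation}
For these points,
\begin{equation}\label{explicit}
E_n(\sgn)=\sqrt{\frac{8}{\pi\kappa n}}\,
\exp\left(-n\eta-\gamma+\sum_{l=1}^gG(x_l,c)\right)(1+O(1/n)).
\end{equation}}

{\em Remarks.} The case $g=1$, with $o(1)$ in place of $O(1/n)$, is the one
treated in \cite{EY2}. For $X=X(a)$ we have $\kappa=1/a$,
$e^{-\gamma}=\sqrt{1-a^2}/(2a)$ and $e^{-2\eta}=(1-a)/(1+a)$, and we can take
$x_1=1$ for odd $n$ and $x_1=\infty$ for even $n$. For $n=2m+1$ the main term in
(\ref{explicit}) equals $\ell$. So by Theorem~1 the remainder $O(1/n)$ cannot
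be improved.

For some sets with infinitely many components, Theorem~2 can be combined with
the Szeg\H{o}--Widom asymptotics of Eichinger, Luki\'c and Young
\cite[Section 4]{ELY}. Let $X$ be a regular Parreau--Widom set for which the
Direct Cauchy Theorem holds, for example a set homogeneous in the sense of
Carleson. Their theorem, applied to a simple pole at $c$ and a pole of order
$n$ at infinity, gives $M_n(c)\sim2\Lambda_n(1/(z-c))$. Hence on such sets
$$E_n(\sgn)\sim\sqrt{\frac{8}{\pi\kappa n}}\,\Lambda_n\left(\frac1{z-c}\right).$$

Theorem 1 will be derived from an estimate of $L_m(a)$ by an eigenvalue. Put
$$w(t)=\left(\frac{1-t}{1+t}\right)^{m+1/2}\sqrt{\frac{t+a}{t-a}},\qquad
(K\psi)(s)=\frac1\pi\int_a^1\frac{\psi(t)w(t)}{s+t}\,dt.$$
Then $K$ is a compact self-adjoint operator in $L^2((a,1),w\,dt)$.
\vspace{.1in}

\noindent
{\bf Theorem 4} {\em If $\lambda$ is the largest eigenvalue of $K$, then
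$$\frac{2\lambda}{1+\lambda^2}\leq L_m(a)\leq2\lambda.$$}

The proof of Theorem 4 starts from the conformal map constructed in \cite{EY}.
Theorems 2 and 3 are proved by duality, without a description of the extremal
polynomials. Several of the ideas involved are old. On a single interval, the
comparison of an algebraic singularity with a pole goes back to Bernstein
\cite{B}. The role of the critical points of $G$ was discovered by Fuchs.
That a real approximation error is close to twice the value of a problem for
bounded analytic functions, or twice the norm of a Hankel operator, is the
principle of the Carath\'eodory--Fej\'er method of Gutknecht and Trefethen
\cite{GT}. The averaging by which we justify it in Theorem~3 comes from the
interpolation proofs, due to M.~Riesz and Szeg\H{o}, of Bernstein's inequality
\cite[Ch. X]{Z}. The evaluation of $\Lambda_n$ in the Corollary follows Widom
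\cite{W}.
\vspace{.2in}

{\em Proof of Theorem 4}. Write $L=L_m(a)=1/\cosh B$, $B>0$. Let $\Omega$ be the
part of the half-strip $\{\xi+iy:0<\xi<\pi(m+1),\ y>0\}$ which lies to the
right of the curve
\begin{equation}\label{curve}
\cos\xi\,\cosh y=\cosh B,\qquad 0\leq\xi<\pi/2,\quad y\geq B.
\end{equation}
According to \cite[Theorem 4]{EY}, there is a conformal map $\phi$ of the first
quadrant onto $\Omega$ which sends $0,a,1,\infty$ to $iB,0,\pi(m+1),\infty$.

The function $x(s)=\sqrt{(a^2-s^2)/(1-s^2)}$ maps the second quadrant onto the
first, and the positive imaginary ray onto $(a,1)$. So
$\Phi(s)=i\phi(x(s))$ extends to the upper half-plane by the rule
$\Phi(-\bar s)=-\overline{\Phi(s)}$. We have $\Phi(0)=0$, and $\Im\Phi$ is bounded.
On the real line $\Im\Phi(t)$ is even, equals $0$ for $|t|<a$, and equals
$\pi(m+1)$ for $|t|>1$. For $a<t<1$ we have $\Phi(t)=y(t)+i\xi(t)$, where
$\xi$ and $y$ satisfy (\ref{curve}). By the Schwarz formula,
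$$\Phi(s)=(m+1)\log\frac{1+s}{1-s}+
\frac1\pi\int_a^1\left(\frac1{t-s}-\frac1{t+s}\right)\xi(t)\,dt.$$
We rewrite this as
\begin{equation}\label{V}
V(s)=\left(\frac{1-s}{1+s}\right)^{m+1}e^{\Phi(s)}V(-s),\quad\mbox{where}\quad
V(s)=\exp\left(\frac1\pi\int_a^1\frac{\xi(t)\,dt}{t-s}\right).
\end{equation}

Consider $Z(s)=V(s)/\sqrt{(s-a)(s-1)}$, which is holomorphic off $[a,1]$, with
$Z(s)\sim1/s$ at infinity. Since $0\leq\xi\leq\pi/2$, we have in the upper
half-plane
$$0\leq\arg V(s)\leq\tfrac12\left(\arg(s-1)-\arg(s-a)\right),$$
and so $-\pi<\arg Z<0$. Thus $Z$ is the Cauchy transform of a positive measure
on $[a,1]$. By (\ref{V}), $V$ has continuous boundary values on $[a,1)$, and
$0<V(s)\leq1$ for $s>1$. So this measure has no atoms at the endpoints and is
absolutely continuous:
$$Z(s)=\frac1\pi\int_a^1\frac{\Re V(t+i0)}{\sqrt{(t-a)(1-t)}}\,\frac{dt}{s-t}.$$
The function $\psi(s)=-Z(-s)=V(-s)/\sqrt{(s+a)(s+1)}$ is positive and
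continuous on $[a,1]$. Substituting (\ref{V}) in the last integral gives
$$\psi=K(h\psi),\qquad h=e^y\cos\xi=\frac{e^y}{L\cosh y}.$$
As $y\geq B$, we have $e^B\leq h\leq2/L$.

The kernel of $K$ is positive, so $\lambda$ has an eigenfunction $\psi^*\geq0$.
Then $\langle\psi,\psi^*\rangle=\lambda\langle h\psi,\psi^*\rangle$, whence
$e^B\leq1/\lambda\leq2/L$. The second inequality is the upper estimate. The first
gives $1/L=\cosh B\leq(\lambda+1/\lambda)/2$, which is the lower one.
\vspace{.2in}

{\em Proof of Theorem 1}. Let $n=2m+1$ and $a=\tanh\eta$, so that
$$\rho=\tanh2\eta,\qquad\frac\ell2=\frac{e^{-n\eta}}{\sqrt{\pi n\sinh2\eta}}.$$
Since $\rho\leq2\eta\leq\sinh2\eta$, we have
\begin{equation}\label{small}
\ell^2/4\leq(\epsilon/\pi)e^{-1/\epsilon}.
\end{equation}
The substitution $t=\tanh x$ shows that $K$ is unitarily equivalent to the
operator with kernel $1/(\pi\sinh(x+x'))$ with respect to the measure
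$$e^{-nx}\sqrt{\frac{\sinh(x+\eta)}{\sinh(x-\eta)}}\,dx,\quad x>\eta.$$
Now put $x=\eta+v/n$, and
$$S(y)=\cosh\rho y+\frac{\sinh\rho y}{\rho},\qquad
T(y)=\frac{\sinh\rho y}{\rho y},$$
$$k(y,y')=\frac1{S(y+y')}\left(\frac{S(y)S(y')}{T(y)T(y')}\right)^{1/4}.$$
Using $\sinh(2\eta+v/n)=S(\epsilon v)\sinh2\eta$, we obtain $2\lambda=\ell\theta$,
where $\theta$ is the largest eigenvalue of the operator $\mathcal K$ with
kernel $k(\epsilon v,\epsilon v')$ with respect to the probability measure
$e^{-v}dv/\sqrt{\pi v}$, $v>0$.

For $y\geq0$ and all $j$,
\begin{equation}\label{ST}
1\leq T\leq S\leq e^y,\qquad0\leq S^{(j)}\leq S,\qquad0\leq T^{(j)}\leq T.
\end{equation}
Hence $e^{-y-y'}\leq k(y,y')<1$ for $y,y'>0$, and therefore
$$(1+\epsilon)^{-1}\leq\langle\mathcal K1,1\rangle\leq\theta<1.$$
Theorem 4 and (\ref{small}) give
$$1<\frac1\theta\leq\frac{\ell}{L_m(a)}\leq\frac1\theta+\frac{\theta\ell^2}{4}
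<1+\epsilon+\frac\epsilon\pi,$$
which proves (\ref{ineq}). They also give
$L_m(a)/\ell=\theta+O(\epsilon e^{-1/\epsilon})$. So it remains to expand $\theta$,
and it is enough to do this for small $\epsilon$.

By (\ref{ST}), each partial derivative of $k$ is bounded for $y,y'\geq0$,
uniformly in $\rho$. So Taylor's formula gives
$$\mathcal K=\sum_{j=0}^{N-1}\epsilon^jK_j+O(\epsilon^N)$$
in the Hilbert--Schmidt norm, uniformly in $\rho$. The kernels of the $K_j$ are
polynomials in $v,v',\rho^2$ with rational coefficients. The first three are
$$1,\qquad-\tfrac34(v+v'),\qquad
\tfrac9{32}(v+v')^2+\left(\tfrac38-\tfrac5{12}\rho^2\right)(v^2+v'^2)
+(1-\rho^2)vv'.$$
Dropping the remainder changes the largest eigenvalue by $O(\epsilon^N)$.
The operator $K_0$ is the orthogonal projection onto the constants, and the
norms of the $K_j$ are bounded uniformly in $\rho$. So the perturbation series
for the simple eigenvalue $1$ gives (\ref{expansion}), uniformly in $\rho$.
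Its coefficients are found from the recursion
$$\psi_0=1,\qquad P_k=\sum_{j=1}^k\langle K_j\psi_{k-j},1\rangle,\qquad
\psi_k=\sum_{j=1}^k(K_j-P_j)\psi_{k-j}.$$
The moments $1,\,1/2,\,3/4,\ldots$ of our measure are rational, so the $P_k$ are
polynomials in $\rho^2$ with rational coefficients. We find $P_1=-3/4$,
$\psi_1=-\frac34(v-\frac12)$, and
$$P_2=\langle K_21,1\rangle+\langle\psi_1,\psi_1\rangle
=\frac{11-7\rho^2}{8}+\frac9{32}=\frac{53-28\rho^2}{32}.$$
\vspace{.1in}

{\em Proof of Theorem 2}. From now on $C$ denotes positive constants independent
of $n$, and $d$ is the diameter of $X$.

We use the dual form of Chebyshev's theorem \cite[Ch. II]{Akh}. Let
$\mathcal M_n$ be the set of real measures of total variation $1$ which are
supported on $n+2$ points $t_0,\ldots,t_{n+1}$ of $X$ and annihilate all
polynomials of degree at most $n$. For $\mu\in\mathcal M_n$,
\begin{equation}\label{cauchy}
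\hat\mu(z):=\int\frac{d\mu(t)}{z-t}=\frac{\mathrm{const}}{\prod_j(z-t_j)}.
\end{equation}
For every real continuous $f$,
\begin{equation}\label{dual}
E_n(f)=\max_{\mu\in\mathcal M_n}\int f\,d\mu,
\end{equation}
and a maximizing measure and the best polynomial $p$ satisfy
$(f-p)\,d\mu=E_n(f)\,d|\mu|$. We write $u_\mu=\log|\hat\mu|$.
\vspace{.1in}

\noindent
{\bf Lemma} {\em For every compact $Y\subset\C\setminus X$ there are polynomials
$Q_n$ of degree at most $n$ such that $\max_X|Q_n|=1$ and
$$\log|Q_n|\geq nG-C(1+\log W_n)\quad\mbox{on }Y.$$
Consequently, for all $\mu\in\mathcal M_n$,}
\begin{equation}\label{upper}
u_\mu+nG\leq C(1+\log W_n)\quad\mbox{on }Y.
\end{equation}

Indeed, let $2\delta=\dist(Y,X)$. The zeros of $T_n$ are real and simple, and
interlace with $n+1$ points of alternance in $X$. So at most $d/\delta$ of them
are at distance greater than $\delta$ from $X$. Remove the corresponding factors
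from $T_n$ and normalize. We get a polynomial $Q_n$ of degree $n'=n-O(1)$ with
$\max_X|Q_n|=1$. The function $n'G-\log|Q_n|$ is non-negative by the
Bernstein--Walsh inequality. It is harmonic in the region
$\overline\C\setminus\{x\in\R:\dist(x,X)\leq\delta\}$, and its value at infinity
is at most $\log W_n+C$. Harnack's inequality gives the first assertion. The
second follows from the identity
$Q_n(z)\hat\mu(z)=\int Q_n(t)(z-t)^{-1}d\mu(t)$. The Lemma is proved.
\vspace{.1in}

By (\ref{cauchy}), $u_\mu''\geq n/d^2$ on $\Delta$. By (\ref{dual}),
$U_n:=\log M_n=\max_\mu u_\mu$, so $U_n$ is convex on $\Delta$. Let $p_x$ be the
best polynomial for $1/(t-x)$. The Bernstein--Walsh inequality, applied to
$1-(t-x)p_x(t)$ at $t=x$, gives
\begin{equation}\label{lower}
U_n(x)\geq-(n+1)G(x)-\log d.
\end{equation}
By (\ref{upper}) and (\ref{lower}), $U_n/n\to-G$ locally uniformly on $\Delta$.
So for large $n$ the function $U_n$ attains its minimum at a point $b_n$, and
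$b_n\to c$.

We claim that
\begin{equation}\label{flat}
u_\mu'(b_n)=O(1)\quad\mbox{if $\mu$ is maximizing for $1/(t-b_n)$.}
\end{equation}
Let $x\in\Delta$ and let $\mu$ be maximizing for $1/(t-x)$. Then
$$\left(\frac1{t-x}-p_x(t)\right)d\mu(t)=M_n(x)\,d|\mu|(t).$$
Divide by $t-x$ and integrate. As $\mu$ annihilates $(p_x(t)-p_x(x))/(t-x)$, we
obtain
\begin{equation}\label{der}
u_\mu'(x)=p_x(x)+\int\frac{d|\mu|(t)}{t-x}.
\end{equation}
The tangent to $u_\mu$ at $x$ is a supporting line of $U_n$. So $u_\mu'(x)\geq0$
if $x>b_n$, and $u_\mu'(x)\leq0$ if $x<b_n$. By (\ref{der}),
$p_x(x)\geq-1/\dist(x,X)$ in the first case, and $p_x(x)\leq1/\dist(x,X)$ in the
second. The best polynomial depends continuously on $x$, so
$|p_{b_n}(b_n)|\leq1/\dist(b_n,X)$. Now (\ref{der}) with $x=b_n$ gives (\ref{flat}).

Integrating $1/(z-t)$ over the vertical line through $b_n$, we find that for
all $\mu\in\mathcal M_n$
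\begin{equation}\label{line}
\int\sgn t\,d\mu(t)=-\frac{\hat\mu(b_n)}{\pi\sqrt n}
\int_{-\infty}^\infty R_\mu(s)\,ds,\qquad
R_\mu(s)=\frac{\hat\mu(b_n+is/\sqrt n)}{\hat\mu(b_n)}.
\end{equation}
By (\ref{cauchy}),
\begin{equation}\label{dom}
|R_\mu(s)|\leq\left(1+\frac{s^2}{nd^2}\right)^{-(n+2)/2}
\leq\left(1+\frac{s^2}{2d^2}\right)^{-1}.
\end{equation}

Suppose that a sequence $\mu_n\in\mathcal M_n$ satisfies
\begin{equation}\label{root}
u_{\mu_n}(b_n)/n\to-\eta.
\end{equation}
In a fixed disc centered at $c$, the harmonic functions $u_{\mu_n}/n+G$ are
bounded above by $o(1)$, in view of (\ref{upper}), and their values at $b_n$
tend to $0$. By Harnack's inequality they tend to $0$ near $c$, together with
their derivatives. So Taylor's formula for $\log\hat\mu_n$ gives, for each fixed
$s$,
\begin{equation}\label{gauss}
R_{\mu_n}(s)=\exp\left(\frac{is\,u_{\mu_n}'(b_n)}{\sqrt n}
-\frac{\kappa s^2}{2}+o(1)\right).
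\end{equation}

First take $\mu_n$ maximizing for $1/(t-b_n)$. Then (\ref{root}) and
(\ref{flat}) hold, so $\int R_{\mu_n}ds\to\sqrt{2\pi/\kappa}$ by dominated
convergence. By (\ref{line}),
\begin{equation}\label{half}
E_n(\sgn)\geq(1+o(1))\sqrt{2/(\pi\kappa n)}\,M_n(b_n).
\end{equation}
Next take $\mu_n$ maximizing for $\sgn$. From (\ref{line}), (\ref{dom}) and
(\ref{half}) we get $M_n(b_n)/C\leq|\hat\mu_n(b_n)|\leq M_n(b_n)$. So (\ref{root})
holds again, and $\int|R_{\mu_n}|\,ds\to\sqrt{2\pi/\kappa}$ by (\ref{gauss}).
Now (\ref{line}) gives the inequality opposite to (\ref{half}). This proves the
first statement.

For the second, let $\mu$ be maximizing for $1/(t-c)$. The harmonic function
$u_\mu+nG$ satisfies (\ref{upper}) in a fixed disc centered at $c$, and is at
least $-C$ at $c$, by (\ref{lower}). As $G'(c)=0$, Harnack's inequality gives
$|u_\mu'(c)|\leq C(1+\log W_n)$. Since $u_\mu''\geq n/d^2$,
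$$U_n(c)\geq U_n(b_n)\geq u_\mu(b_n)\geq U_n(c)-\frac{d^2u_\mu'(c)^2}{2n},$$
and the last term tends to zero if $\log W_n=o(\sqrt n)$.
\vspace{.2in}

{\em Proof of Theorem 3}. Now $W_n$ is bounded, so (\ref{upper}) says that
$|\hat\mu|\leq Ce^{-nG}$ on compact subsets of $\C\setminus X$, for all
$\mu\in\mathcal M_n$. For $j\in\A$ we have $G=\eta-\Re\tau_j^2$ in a fixed
neighborhood of $c_j$. In this neighborhood we can therefore write
$$\hat\mu=e^{-n\eta+n\tau_j^2}h_j,\qquad|h_j|\leq C.$$
The poles of $r$ have order at most two, so multiplication by $e^{n\tau_j^2}$
does not change its principal part at $c_j$. Hence
\begin{equation}\label{res}
\int r\,d\mu=-\sum_{j\in\A}\res_{c_j}(r\hat\mu)
=-e^{-n\eta}\sum_{j\in\A}\res_{c_j}(rh_j).
\end{equation}
For admissible $F$ the maximum principle gives
\begin{equation}\label{mp}
|F(z)|\leq\|F\|\exp\Big(nG(z)+2\sum_{j\in\A}G(z,c_j)\Big).
\end{equation}
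So $|Fe^{n\tau_j^2}|\leq Ce^{n\eta}\|F\|$ on a fixed small circle around $c_j$,
while $Fe^{n\tau_j^2}$ has the same principal part at $c_j$ as $r$. As
$r\not\equiv0$, this and (\ref{res}) imply
\begin{equation}\label{order}
e^{-n\eta}/C\leq\Lambda_n(r)\leq E_n(r)\leq Ce^{-n\eta}.
\end{equation}

We first compare $f$ with $r$. Take a large square containing $X$, with sides
parallel to the axes, on whose boundary $G>\eta$. The vertical lines through
the points $c_j$ divide it into rectangles $\Pi_j\supset I_j$, and
$$\int f\,d\mu=\frac1{2\pi i}\sum_{j=0}^g\int_{\partial\Pi_j}f_j\hat\mu\,dz.$$
The side through $c_j$, oriented upwards, contributes the integral of
$-J_j\hat\mu$. The function $G(c_j+iy)$ is strictly increasing in $|y|$. For
$j\in\A$ we deform this side near $c_j$ so that it follows the arc
$\tau_j=iy$, $|y|\leq y_0$, and lies elsewhere in $\{G>\eta\}$. This is possible for
small $y_0$, since the arc is tangent to the side. Thus, for some $\eta'>\eta$,
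$$\int f\,d\mu=-\frac{e^{-n\eta}}{2\pi}\sum_{j\in\A}
\int_{-y_0}^{y_0}A_j(iy)e^{-ny^2}dy+O(e^{-n\eta'}),$$
where $A_j(\tau_j)=J_jh_j\,dz/d\tau_j$. The functions $A_j$ are uniformly bounded
in a fixed disc. By the choice of $q$, their Taylor series contain no even
powers below $2q$. The coefficient of $\tau_j^{2q}$ is
$\res_{c_j}(J_jh_j/\tau_j^{2q+1})$, and odd powers integrate to zero. So the
integral with index $j$ equals
$$(-1)^q\,\Gamma(q+1/2)\,n^{-q-1/2}\res_{c_j}(J_jh_j/\tau_j^{2q+1})
+O(n^{-q-3/2}).$$
By (\ref{r}) and (\ref{res}), uniformly in $\mu\in\mathcal M_n$,
$$\int f\,d\mu=n^{-q-1/2}\int r\,d\mu+O(n^{-q-3/2}e^{-n\eta}).$$
Together with (\ref{dual}) and (\ref{order}) this gives
\begin{equation}\label{fr}
E_n(f)=n^{-q-1/2}E_n(r)(1+O(1/n)).
\end{equation}

It remains to compare $E_n(r)$ with $2\Lambda_n(r)$. Fix $\delta>0$ such that
$2\delta<G(c_j)$ for $1\leq j\leq g$. Let $D_j$ be the component of
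$\{G\leq2\delta\}$ containing $I_j$, and let $\Gamma_j\subset D_j$ be the curve
$G=\delta$. If $\tilde G$ denotes the harmonic conjugate, then
$$\zeta=\exp\left((G+i\tilde G)/\omega_j(\infty)\right)$$
maps $D_j\setminus I_j$ conformally onto the ring $1<|\zeta|\leq R^2$, and
$\Gamma_j$ onto $|\zeta|=R$, where $R=e^{\delta/\omega_j(\infty)}$. We normalize it by
$\zeta(\bar z)=\overline{\zeta(z)}$. Then $\zeta+1/\zeta$ is continuous across
$I_j$, and so holomorphic in $D_j$. Put $N=n\omega_j(\infty)$, so that
$R^N=e^{n\delta}$.

Let $F$ be admissible, $\|F\|<\infty$, and write $F=\sum a_k\zeta^k$ in this ring.
Cauchy's inequalities and (\ref{mp}) give
\begin{equation}\label{coef}
|a_k|\leq\|F\|,\qquad|a_k|\leq C\|F\|R^{2(N-k)}.
\end{equation}
Let $\varphi(t)=\max(1-|t|,0)$. Its Fourier transform
$\varphi^*(y)=\int\varphi(t)e^{-iyt}dt$ is non-negative. Consider the polynomial
$$F_j(\zeta)=\sum_k\varphi(k/N-1)a_k\zeta^k
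=\frac1{2\pi}\int_{-\infty}^\infty\varphi^*(y)e^{-iy}F(\zeta e^{iy/N})\,dy.$$
The integral formula, valid in the ring, shows that $|F_j|\leq\|F\|$ on the unit
circle, and so in the unit disc. By (\ref{coef}),
\begin{equation}\label{close}
|F-F_j|\leq C\|F\|R^N\sum_k\frac{|k-N|}{N}R^{-|k-N|}
\leq\frac Cn\|F\|e^{n\delta}\quad\mbox{on }\Gamma_j.
\end{equation}

We need the following way of modifying $F$ near $X$. Let $H_j$ be holomorphic in
$D_j\setminus I_j$, with $|F-H_j|\leq C\|F\|e^{n\delta}/n$ on $\Gamma_j$.
Take $Q_n$ from the Lemma with $Y=\bigcup\Gamma_j$, and put
$$\Theta(z)=\frac{Q_n(z)}{2\pi i}\sum_{j=0}^g\int_{\Gamma_j}
\frac{F(t)-H_j(t)}{Q_n(t)}\,\frac{dt}{t-z}.$$
Define $F^*=H_j+\Theta$ inside $\Gamma_j$, and $F^*=F+\Theta$ outside all these
curves. The jumps on the $\Gamma_j$ cancel, and $\Theta=O(z^{n-1})$ at infinity.
So $F^*$ is admissible. Since $|Q_n|\geq e^{n\delta}/C$ on $Y$, we have
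$|\Theta|\leq C\|F\|/n$ on $X$.

We apply this first to $H_j=F_j(\zeta)+F_j(1/\zeta)$, which is permitted by
(\ref{close}) and the bound for $F_j$ in the unit disc. This function is
holomorphic in all of $D_j$, and $|H_j|\leq2\|F\|$ on $I_j$. So $F^*-r$ is a
polynomial of degree at most $n$, and $|F^*|\leq(2+C/n)\|F\|$ on $X$. Taking
the real part, and then the infimum over $F$, we obtain
\begin{equation}\label{one}
E_n(r)\leq(2+C/n)\Lambda_n(r).
\end{equation}

For the opposite estimate take $F=r-p$, where $p$ is the best polynomial for
$r$. Then $\|F\|=E_n(r)$, and $F$ is real on $|\zeta|=1$, so that
$a_{-k}=\overline{a_k}$. For real $\alpha$ put
$$\chi(t)=\sum_{l\ \mathrm{odd}}e^{il\alpha}\varphi(t-l).$$
The function $e^{-i\alpha t}\chi(t)$ has period $2$, and its Fourier coefficients
are $\beta_l=(-1)^l\varphi^*(\alpha+\pi l)/2$. Its value at $t=1$ is $1$, so
$\sum|\beta_l|=1$. Hence for $|\zeta|=1$
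$$\Big|\sum_k\chi(k/N)a_k\zeta^k\Big|
=\Big|\sum_l\beta_lF(\zeta e^{i(\alpha+\pi l)/N})\Big|\leq\|F\|.$$
On the left, the terms with $|k|\leq2N$ add up to $2\Re(e^{i\alpha}F_j(\zeta))$,
and the sum of the others is $O(R^{-2N}\|F\|)$, by (\ref{coef}). As $\alpha$ is
arbitrary, $|F_j|\leq(1/2+CR^{-2N})\|F\|$ on the unit circle. Our modification
with $H_j=F_j$ now gives
\begin{equation}\label{two}
\Lambda_n(r)\leq\|F^*\|\leq(1/2+C/n)E_n(r).
\end{equation}
The asymptotic formula follows from (\ref{fr}), (\ref{one}) and (\ref{two}).

Finally we prove almost periodicity. Let $\sigma>0$ be small. The positive
integers $k$ for which every $k\omega_j(\infty)$ is within $\sigma$ of an even
integer $2k_j$ form a relatively dense set. For such $k$ we have $\sum2k_j=k$.
The periods around $I_0,\ldots,I_g$ of the conjugates of the functions
$\omega_j$ span the space of vectors with zero sum. So there is a linear
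combination $v$ of the $\omega_j$, with coefficients $O(\sigma)$, such that the
conjugate of $kG+v$ has period $4\pi k_j$ around $I_j$. Thus there is a
single-valued holomorphic function $\Psi$ in $\C\setminus X$ with
$$\log|\Psi|=k(G-\eta)+v.$$
By symmetry, $\arg\Psi$ is constant on each component of $\R\setminus X$, and
changes by half a period from one component to the next. So we may take
$\Psi>0$ on $\R\setminus X$. Then $\Psi(c_j)=1+O(\sigma)$ and
$\Psi'(c_j)=O(\sigma)$ for $j\in\A$.

Let $r^*$ be the sum of the principal parts of $\Psi r$ at these points.
Multiplication by $\Psi$ is a bijection between the functions admissible for
$(n,r)$ and those admissible for $(n+k,r^*)$, so
$$\Lambda_{n+k}(r^*)=e^{-k\eta+O(\sigma)}\Lambda_n(r).$$
The coefficients of $r^*-r$ are $O(\sigma)$. Moreover, $\Lambda_{n+k}$ is a
seminorm, and the upper estimate in (\ref{order}) applies to each of
$(z-c_j)^{-1}$ and $(z-c_j)^{-2}$, $j\in\A$. Therefore
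$$|e^{(n+k)\eta}\Lambda_{n+k}(r)-e^{n\eta}\Lambda_n(r)|\leq C\sigma$$
for all $n$, with $C$ independent of $k$ and $\sigma$. Theorem 3 is proved.
\vspace{.2in}

{\em Proof of the Corollary}. Here $q=0$ and $r(z)=\sqrt{2/(\pi\kappa)}/(z-c)$.
So we have to solve (\ref{abel}), and to show that $\Lambda_n(1/(z-c))$ equals
$$\Lambda:=\exp\Big(-n\eta-\gamma+\sum_lG(x_l,c)\Big).$$
We use the coordinate $s=1/(c-z)$, in which the gaps other than $\Delta$ are
bounded, and renumber the intervals from left to right in this coordinate.
Identify the two endpoints of each of these gaps. Then
$$(x_1,\ldots,x_g)\mapsto
\Big(\sum_l(\omega_0+\ldots+\omega_{j-1})(x_l)\ \bmod1\Big)_{j=1}^g$$
is a continuous map between $g$-dimensional tori. When $x_l$ runs through its
gap, the total change of the $l$-th coordinate is $-1$, and that of the other
coordinates is $0$. So the map has degree $\pm1$ and is surjective. As
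$\sum\omega_j=1$, this solves (\ref{abel}).

By (\ref{abel}), there is a single-valued meromorphic function $F_0$ in
$\overline\C\setminus X$ with
$$\log|F_0(z)|=\log\Lambda+nG(z)+G(z,c)-\sum_lG(z,x_l),$$
where the terms with $x_l\in X$ are zero. Its residue at $c$ has modulus $1$,
and we make it equal to $1$. Then $F_0$ is admissible and $\|F_0\|=\Lambda$.

Let $s_l$ be the coordinates of the points $x_l$, and $e_1,\ldots,e_{2g+2}$ those
of the endpoints of the intervals. Since there is one $s_l$ in each closed gap,
$$\Xi(s)=\prod_{l=1}^g(s-s_l)\Big/\prod_{j=1}^{2g+2}(s-e_j)^{1/2}\sim1/s,
\quad s\to\infty,$$
is the Cauchy transform of the probability measure $|\Xi|\,ds/\pi$ on the image
of $X$. For any admissible $F$, the function $F\Xi/F_0$ is holomorphic off this
image, and is asymptotic to $1/s$ at infinity. Integrating it over a contour
which shrinks to the intervals, we get $1\leq\|F\|/\Lambda$. So $F_0$ is
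extremal, and (\ref{explicit}) follows from Theorem~3.

\end{document}
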